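\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,booktabs}

\title{\boldmath Extra dimensions with heavy bulk neutrinos: An application to Cassiopeia A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We show that the heavy end of the Kaluza-Klein tower of Dirac bulk neutrinos constrains extra dimensions far more strongly than its light end does in oscillation experiments. Modes just above the pion mass are emitted by a supernova core and decay to $\nu\pi^0$ within a few thousand years, so the remnant Cassiopeia~A should still shine in 100~MeV photons. Both rates are fixed by the neutrino masses, and the flux is proportional to the volume of the extra space. We calculate it, including gravitational redshift, light travel time and polarization, and compare it with the Fermi-LAT spectrum. For one extra dimension and a one-zone core at $T=30$~MeV we obtain $R<0.2$~nm for both hierarchies and every allowed absolute mass. This is four orders of magnitude below the COHERENT limit and nearly three below the IceCube limit. A trapped electron-neutrino chemical potential of 100~MeV strengthens it to $R<0.1$~nm (NH) and, for $m_0\le0.1$~eV, to $R<0.005$~nm (IH). For generic tori with two and three dimensions we find $R^{-1}>0.64$~MeV and $R^{-1}>4.8$~MeV, about 500 and 60 times stronger than the neutron-star limits from gravitons. The argument uses neither resonant conversion nor the history of the early universe.}

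\begin{document}
\maketitle

\section{Introduction}\label{sec:intro}

The old proposal of Kaluza and Klein became an experimental subject when it was realized that extra dimensions can be large if the standard model (SM) lives on a brane~\cite{ADD}. Right-handed neutrinos carry no gauge charge and may then propagate in the bulk. Their wave functions are diluted by its volume, which makes the Dirac neutrino masses small~\cite{DDG,ADDM}. In such large extra dimension (LED) models, each active neutrino mixes with a tower of Kaluza-Klein (KK) modes. Apart from the absolute neutrino mass $m_0$, the only new parameter is the radius $R$~\cite{DS,DLP}.

Laboratory searches look for oscillations into the lightest modes. Khan~\cite{Khan} used the COHERENT data to obtain $R\lesssim3~\mu$m for the normal hierarchy (NH) and $R\lesssim2.5~\mu$m for the inverted hierarchy (IH). A combined fit of other experiments gives $0.20~\mu$m (NH) and $0.10~\mu$m (IH)~\cite{Forero}, and IceCube has recently reported $R\le0.17~\mu$m~\cite{IceCube}. Cosmological limits can be much stronger~\cite{AFP}, but published analyses leave radii approaching a micron open if the reheating temperature is low~\cite{MNS}.

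Supernovae have so far been used through the energy-loss argument. Resonant conversion into the light modes was estimated to require $R^{-1}\gtrsim10^{4}$--$10^{5}$~eV~\cite{BCS}. That bound did not survive, because the conversion changes the matter potential and switches itself off~\cite{Lukas,CCLR,CCR}. What remains are order-of-magnitude estimates of the non-resonant losses. The review~\cite{SV} quotes $R\lesssim1$~nm. A one-flavor study of degenerate electron neutrinos~\cite{CCLR} expects $mR\lesssim10^{-5}$. Its parameter $m$ is twice the $\beta$-decay mass, so this corresponds to about $0.1$~nm (NH) and $0.02$~nm (IH) at small $m_0$.

In this work we use modes of mass 135--243~MeV, for which matter effects are irrelevant, and look for their decay photons. The idea of searching Cassiopeia~A (Cas~A) for the decays of particles made in its explosion comes from studies of KK gravitons~\cite{HR} and axion-like particles~\cite{GDN,Benabou}. Supernova photons from a single heavy neutral lepton were studied in refs.~\cite{DHRS,Carenza,Chauhan}. We know of no application of the Cas~A argument to bulk neutrinos. They suit it well: the measured neutrino masses give the modes a lifetime of about ten times the age of the remnant, and although a single mode is invisible, the tower contains very many.

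Section~\ref{sec:form} derives the production rate, the decay widths and the kinematics. In Sec.~\ref{sec:analysis} we calculate the flux and extract a ceiling from the data. The limits and their uncertainties are discussed in Sec.~\ref{sec:pheno}, and Sec.~\ref{sec:concl} summarizes them. The integrals are evaluated in the appendix.

\section{Formalism}\label{sec:form}

\subsection{Heavy Dirac bulk neutrinos}

We take the oscillation model of refs.~\cite{DLP,Khan,Forero,IceCube}. It has three massless bulk fermions in one flat extra dimension, coupled to the brane only through the Higgs field. There is one tower for each state $\nu_i=\sum_\alpha U^*_{\alpha i}\nu_\alpha$, where $U$ is the leptonic mixing matrix. If $m_i$ is the corresponding eigenvalue of the Dirac mass matrix, the masses $M$ in the tower and their mixings with $\nu_i$ are~\cite{DS,DLP}
\begin{equation}
MR=\pi m_i^2R^2\cot(\pi MR),\qquad
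\theta^2=\frac{2}{1+\pi^2m_i^2R^2+M^2/m_i^2}.
\end{equation}
There is one root in each interval $n<MR<n+1/2$. The heavy Dirac modes $N$ therefore have
\begin{equation}\label{eq:mix}
\theta^2=\frac{2m_i^2}{M^2},\qquad \sum_n\to R\int dM .
\end{equation}
The three modes with the same $n$ lose their mutual coherence within a second, so we add the towers incoherently.

Since $\cot x<1/x$, the lightest root lies below $m_i$. The measured splittings~\cite{NuFIT} then require $m_3\ge0.05$~eV for NH, and $m_1\ge0.049$~eV, $m_2\ge0.0498$~eV for IH. We allow $m_i\le0.5$~eV, which covers the KATRIN limit of $0.45$~eV~\cite{KATRIN}, and define
\begin{equation}
\eta_i=(m_i/0.05~{\rm eV})^2\le100 .
\end{equation}
We use $|U_{ei}|^2=(0.677,\,0.301,\,0.022)$.

\subsection{Production in the supernova core}

The matter potential in the core is $|V|\lesssim20$~eV. For $M>m_\pi=135$~MeV and energies $E$ of a few hundred MeV, this gives $2E|V|/M^2\lesssim10^{-6}$. Equation~(\ref{eq:mix}) thus holds in the medium, whatever feedback does to $V$.

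Consider first static nucleons of density $n_B$. The neutral-current absorption rate of $N$, summed over its two helicities, is
\begin{equation}\label{eq:abs}
\sum_h\Gamma_{\rm abs}=\theta^2\,\frac{G_F^2}{\pi}\,C\,n_BE^2,\qquad
C=\frac{Y_n+3g_A^2}{4}=1.385,
\end{equation}
for $g_A=1.27$ and a neutron fraction $Y_n=0.7$. It has the same form as for a massless neutrino, because the spin-summed lepton tensor has that form and the outgoing neutrino has energy $E$. The rate is below $10^{-8}~{\rm s}^{-1}$, so $N$ streams freely.

By detailed balance, the production rate per phase-space cell $d^3x\,d^3p/(2\pi)^3$ is eq.~(\ref{eq:abs}) times the neutrino occupation number, which is $e^{-E/T}$ at these energies. A core of $N_B$ baryons that stays at temperature $T$ for a local time $\Delta t$ therefore emits, per mode and counting both $N$ and $\bar N$,
\begin{equation}\label{eq:prod}
\frac{d\mathcal N}{dE}=\kappa_i\,\theta^2\,\frac{G_F^2\,C\,S\,N_B\Delta t}{\pi^3}\,
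E^3\sqrt{E^2-M^2}\;e^{-E/T}.
\end{equation}
Here $S$ corrects the static approximation for recoil, form factors and Pauli blocking. We estimate $S\simeq0.2$ in appendix~\ref{app:S}.

The factor $\kappa_i$ equals one for neutral currents at zero chemical potential. Chemical potentials can only increase the sum of $N$ and $\bar N$, because the Fermi function satisfies
\begin{equation}
f(E-\mu)+f(E+\mu)=1-\frac{\sinh(E/T)}{\cosh(E/T)+\cosh(\mu/T)}\ \ge\ 2f(E).
\end{equation}
Our main limit uses $\kappa_i=1$ and needs no knowledge of the lepton numbers.

If the $\nu_e$ chemical potential $\mu$ is known, we can also include electron capture, $e^-p\to nN$. Its inverse has the rate~(\ref{eq:abs}) with $C$ replaced by $|U_{ei}|^2C_e$, where $C_e=|V_{ud}|^2(1+3g_A^2)Y_n=3.88$. It produces $N$ but not $\bar N$. With the same $S$, and for $E-\mu\gg T$,
\begin{equation}\label{eq:kappa}
\kappa_i=1+|U_{ei}|^2\left[\cosh\frac{\mu}{T}-1+\frac{C_e}{2C}\,e^{\mu/T}\right].
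\end{equation}

A particle made where the gravitational lapse is $\alpha$ has the energy $W=\alpha E$ at infinity. We count only those that escape, $W>M$.

\subsection{Decay of the heavy modes}

Let $y=m_\pi^2/M^2$ and $f_\pi=130.2$~MeV. The width of a Dirac neutral lepton into a neutral pion is~\cite{BBGR}
\begin{equation}\label{eq:Gpi}
\Gamma_\pi=\frac{G_F^2f_\pi^2}{32\pi}\,\theta^2M^3(1-y)^2 .
\end{equation}
We keep only $M\le243$~MeV, where $N\to\mu\pi$ is closed. The channel $N\to e\pi$ contributes at most $2|V_{ud}|^2|U_{ei}|^2\Gamma_\pi$.

The leptonic widths are also given in ref.~\cite{BBGR}. In units of $G_F^2\theta^2M^5/192\pi^3$ they are $1$ for $3\nu$, at most $0.59$ for $\nu ee$, and at most $0.26$ for $\nu e\mu$. The $\nu\mu\mu$ and $\nu\gamma$ channels are at the per cent level, so the sum is below $2$. Weak decays into lighter KK modes are suppressed by further powers of the mixing.

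At the age of Cas~A during the observations, $t=330$~yr, the total width thus obeys
\begin{equation}\label{eq:b}
\frac{\Gamma t}{M}\le\eta_i\,b_i(M),\qquad
b_i=\frac{1.815\times10^{-3}}{\rm MeV}
\left[(1+1.9|U_{ei}|^2)(1-y)^2+\frac{M^2}{3\pi^2f_\pi^2}\right].
\end{equation}
The constant is $(0.05~{\rm eV})^2G_F^2f_\pi^2t/16\pi$. For $\eta_3=1$ and $M=189$~MeV, the lifetime is at least 3000~yr.

\subsection{Kinematics of the delayed photons}

An escaping $N$ has momentum $p=\sqrt{W^2-M^2}$. In its rest frame, let a decay photon have energy $zM/2$ and direction cosine $c$ with respect to the direction of flight. The variable $z$ is uniform on $[y,1]$. The on-shell condition for the second photon fixes the cosine of the angle between the first photon and the pion,
\begin{equation}
k(z)=\frac{1+y-2y/z}{1-y}.
\end{equation}
If $N$ has longitudinal polarization $P$, the pion direction is distributed as $1-P\cos\vartheta_\pi$. Averaging over its azimuth around the photon gives the normalized distribution
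\begin{equation}\label{eq:dist}
\frac{dc}{2}\,\frac{dz}{1-y}\,\big[1-P\,c\,k(z)\big],\qquad |P|\le1 .
\end{equation}
Transverse polarization averages out for a spherical source. We will take the least favorable $P$ at each $(M,W)$.

The Doppler factor is $\delta=(W+pc)/M$, and the observed photon energy is $\delta zM/2$. A photon emitted at proper time $\tau$ arrives a time $t=\tau/\delta$ after the light of the explosion. At a distance $D$, the correction to this relation is of relative size $(p/M)^2t/2D$, about $1.5\%$ for Cas~A. Decays with delay in $dt$ therefore have probability $\Gamma_\pi\,\delta\,e^{-\Gamma\delta t}dt$.

Each $N$ then supplies photons above an energy $E_0$ at the rate $2\Gamma_\pi A$, where
\begin{equation}\label{eq:A}
A(M,W)=\int_{-1}^{1}\frac{dc}{2}\;\delta\,e^{-\Gamma\delta t}\,\big[\varphi-Pc\,\psi\big].
\end{equation}
The functions $\varphi$ and $\psi$ come from integrating eq.~(\ref{eq:dist}) over $z$. With $v=(W+pc)/2E_0$ and $z_0=\min\{1,\max(y,1/v)\}$, they are
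\begin{equation}\label{eq:phipsi}
\varphi=\frac{1-z_0}{1-y},\qquad
\psi=\frac{(1+y)(1-z_0)+2y\ln z_0}{(1-y)^2}.
\end{equation}

The photon arrives at an angle $(p/M)(t/D)\sqrt{1-c^2}$ from the remnant. For Cas~A, $t/D=1.7^\circ$ and typically $p/M\simeq1$. The Fermi-LAT point-spread function is several degrees wide at 100--200~MeV, so the source is nearly point-like.

\section{Photon flux and Analysis}\label{sec:analysis}

We multiply eq.~(\ref{eq:prod}) by $2\Gamma_\pi A/4\pi D^2$ and sum over modes with eq.~(\ref{eq:mix}). Since $\theta^4M^3=4m_i^4/M$, tower $i$ gives the flux
\begin{align}
\Phi_i&=\kappa_i\,\frac{R\,m_i^4\,G_F^4f_\pi^2\,C\,S\,N_B\Delta t}{16\pi^5D^2}\;I_i,\label{eq:flux}\\
I_i&=\frac{1}{\alpha^5}\int_{m_\pi}^{243\,{\rm MeV}}\frac{dM}{M}(1-y)^2
\int_M^\infty dW\,W^3\sqrt{W^2-\alpha^2M^2}\;e^{-W/\alpha T}A(M,W).\label{eq:I}
\end{align}

For the core we adopt the one-zone model
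\begin{equation}\label{eq:core}
T=30~{\rm MeV},\qquad N_B=1.2\times10^{57},\qquad \Delta t=5~{\rm s},\qquad \alpha=0.8 .
\end{equation}
This is one solar mass at the temperature and duration that ref.~\cite{Akita} reads off the simulation SFHo-18.8. That simulation is the coldest of the Garching muonic models and leaves a neutron star of nearly minimal mass~\cite{Caputo}. The lapse is the central, and hence smallest, value for a uniform solar-mass sphere of density $3\times10^{14}~{\rm g/cm^3}$. We take $D=3.4$~kpc~\cite{Yuan} and $E_0=100$~MeV.

Appendices~\ref{app:I} and~\ref{app:mass} show, to a quadrature accuracy of several per cent, that
\begin{equation}\label{eq:Ibound}
\eta_3^2\,I_3\ \ge\ I_*=1.39\times10^6~{\rm MeV}^5
\qquad\text{for all }1\le\eta_3\le100 .
\end{equation}
This covers NH for every $m_0$, and IH for $m_0\ge0.05$~eV. For IH with $m_0\le0.1$~eV, the other two towers satisfy
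\begin{equation}\label{eq:IH}
\eta_1^2I_1\ge0.71\,I_*,\qquad \eta_2^2I_2\ge0.87\,I_* .
\end{equation}
In every case $\sum_i\eta_i^2I_i\ge I_*$. With $\kappa_i\ge1$, eq.~(\ref{eq:flux}) then gives
\begin{equation}\label{eq:num}
\Phi\ \ge\ 9.8\times10^{-8}\ {\rm cm^{-2}\,s^{-1}}\left(\frac{R}{1~\rm nm}\right).
\end{equation}
All but about one per cent of these photons lie below 300~MeV.

The Fermi-LAT spectrum of Cas~A between 100~MeV and 100~GeV was measured in ref.~\cite{Yuan}. The preferred fit is a broken power law with energy flux $4.69\times10^{-11}~{\rm erg\,cm^{-2}s^{-1}}$ and a break at $1.72$~GeV. Its photon indices are $0.89$ below the break and $2.17$ above. The upper error on the first index is $0.62$, with statistical and systematic parts combined. A single power law, with index $1.80$ and energy flux $6.17\times10^{-11}~{\rm erg\,cm^{-2}s^{-1}}$, is rejected in favor of this low-energy turnover with a test statistic of 48.

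Integrating these fits over 100--300~MeV, with the break treated as sharp, gives the following photon fluxes:
\begin{itemize}
\item $0.4\times10^{-8}~{\rm cm^{-2}s^{-1}}$ for the preferred fit;
\item $1.4\times10^{-8}~{\rm cm^{-2}s^{-1}}$ with the first index raised by its error;
\item $1.9\times10^{-8}~{\rm cm^{-2}s^{-1}}$ for the rejected power law.
\end{itemize}
We subtract nothing for the ordinary emission of the remnant and require
\begin{equation}\label{eq:data}
\Phi<2\times10^{-8}\ {\rm cm^{-2}\,s^{-1}} .
\end{equation}
This is five times the best-fit flux, which also leaves room for the slight extension of the signal. It is a conservative ceiling, and we attach no formal confidence level to it.

\section{Phenomenology}\label{sec:pheno}

\subsection{One large extra dimension}

Equations~(\ref{eq:num}) and~(\ref{eq:data}) give
\begin{equation}\label{eq:main}
R<0.2~{\rm nm},\qquad\text{that is,}\qquad R^{-1}\gtrsim1~{\rm keV},
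\end{equation}
for both hierarchies and all allowed $m_0$. At the IceCube limit, $R=0.17~\mu$m, Cas~A would exceed the ceiling by a factor of about 800.

Trapped lepton number strengthens the limit. The chemical potential starts near $200$~MeV~\cite{CCLR} and falls as the core deleptonizes. If it is $\mu=100$~MeV in the zone~(\ref{eq:core}), eq.~(\ref{eq:kappa}) gives $\kappa_i=(36.4,\,16.7,\,2.15)$. The flux~(\ref{eq:num}) then grows by a factor $2.15$ for NH and, by eq.~(\ref{eq:IH}), by a factor $40$ for IH. Table~\ref{tab:d1} collects the results. Its last row is included for comparison with ref.~\cite{CCLR}, which assumes a more strongly degenerate core.

\begin{table}[t]\centering
\begin{tabular}{lcc}
\toprule
Upper limit on $R$ (nm) & NH & IH\\
\midrule
COHERENT~\cite{Khan} & 3000 & 2500\\
Combined fit~\cite{Forero} & 200 & 100\\
IceCube~\cite{IceCube} & \multicolumn{2}{c}{170}\\
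Energy-loss estimate~\cite{SV} & \multicolumn{2}{c}{$\sim1$}\\
Energy-loss estimate, degenerate $\nu_e$~\cite{CCLR} & $\sim0.1$ & $\sim0.02$\\
\midrule
Cas A, any chemical potentials & 0.20 & 0.13\\
Cas A, $\mu=100$ MeV & 0.095 & 0.005\\
Cas A, $\mu=150$ MeV & 0.028 & 0.001\\
\bottomrule
\end{tabular}
\caption{Limits for one extra dimension. Earlier results are quoted at small $m_0$. Our NH entries hold for all allowed $m_0$, and our IH entries for $m_0\le0.1$~eV.}
\label{tab:d1}
\end{table}

For NH with $\mu=100$~MeV, our limit only matches the degenerate-$\nu_e$ estimate. The gain in that case is that it does not depend on how the matter potential evolves. For NH we also do not recover the original no-feedback figure of ref.~\cite{BCS}.

Bulk Dirac masses can remove the oscillation limits by separating $m_i$ from the light neutrino masses~\cite{Carena}. If they are far below $m_\pi$ and diagonal in the same basis, eq.~(\ref{eq:mix}) still holds for our modes. For $\eta_3\le1$ we have $I_3\ge I_*$, so the limit becomes $\eta_3^2R<0.2$~nm. Together with eq.~(\ref{eq:Ibound}), this excludes $6~{\rm meV}<m_3\le0.5$~eV at $R=1~\mu$m.

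\subsection{Two or more large extra dimensions}

Consider a $d$-torus with comparable radii and volume $(2\pi R)^d$. The brane neutrino couples with strength $m_i$ to each momentum mode~\cite{ADDM,dGST}. On a generic torus, only the modes $\pm\mathbf k$ are degenerate. One combination of them decouples, and the other has $\theta^2=2m_i^2/M^2$ as before.

The density of coupled states is $\frac12\Omega_dR^dM^{d-1}$, where $\Omega_d=2\pi^{d/2}/\Gamma(d/2)$. Since $M\ge m_\pi$, eq.~(\ref{eq:main}) becomes
\begin{equation}\label{eq:d}
\tfrac12\,\Omega_d\,R^d\,m_\pi^{d-1}<0.203~{\rm nm}=1.03\times10^3~{\rm MeV}^{-1}.
\end{equation}
The resulting limits are in table~\ref{tab:d}. All have $m_\pi R>10$, which justifies replacing the sum by an integral.

\begin{table}[t]\centering
\begin{tabular}{cccc}
\toprule
$d$ & $R^{-1}$ (MeV), Cas A & $R$ (m), Cas A & $R$ (m), gravitons~\cite{HR}\\
\midrule
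2 & $>0.64$ & $<3.1\times10^{-13}$ & $<1.6\times10^{-10}$\\
3 & $>4.8$ & $<4.1\times10^{-14}$ & $<2.6\times10^{-12}$\\
4 & $>12$ & $<1.6\times10^{-14}$ & $<3.4\times10^{-13}$\\
\bottomrule
\end{tabular}
\caption{Limits for generic tori with bulk neutrinos, for $\kappa_i=1$, both hierarchies and all allowed $m_0$. The last column is the limit from neutron-star heating by KK gravitons, which does not require bulk neutrinos.}
\label{tab:d}
\end{table}

These limits lie beyond the reach of any resonant supernova argument, with or without feedback, because resonances require $M\lesssim100$~keV. They are also independent of the ultraviolet cutoff. Limits from non-unitary mixing depend on the cutoff for $d\ge3$~\cite{dGST} and can be comparable to ours for $d=4$.

At an exactly symmetric point, an $r$-fold degenerate level acts as a single state with $m_i^2\to rm_i^2/2$ and decays faster. We make no claim there. A relative deformation of the torus much larger than $rm_i^2/M^2$, which is about $10^{-19}r$ for $\eta_i=1$, already lifts this degeneracy.

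\subsection{Dependence on the core model}

The limit on $R^d$ scales as $D^2/(S N_B\Delta t)$, but the main uncertainty is the temperature. In the integral defining $I_*$, the mean energy is $\langle W\rangle=257$~MeV. Jensen's inequality then gives, at fixed $\alpha$,
\begin{equation}
I_*(T)\ \ge\ I_*(30~{\rm MeV})\,
\exp\left[-\frac{\langle W\rangle}{\alpha}\left(\frac1T-\frac1{30~\rm MeV}\right)\right].
\end{equation}
For NH with small $m_0$ and $\kappa_i=1$, the $d=1$ limit becomes $44$, $1.8$ and $0.014$~nm at $T=20$, $25$ and $40$~MeV. The same argument gives $0.3$~nm for $\alpha=0.75$ and $T=30$~MeV. Even at $T=20$~MeV, the $d=2$ and $d=3$ limits are $R^{-1}>44$~keV and $R^{-1}>0.8$~MeV, well beyond the graviton limits.

The modes that we use do not disturb the core, since each carries away only about $10^{44}$ particles. The light modes may modify its cooling when $R$ is large. We assume that the core still passes through a hot phase lasting seconds, as the SN~1987A burst indicates. To allow $R=0.17~\mu$m, the temperature in eq.~(\ref{eq:core}) would have to fall to about $18$~MeV or below.

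\section{Summary and Future Outlook}\label{sec:concl}

If neutrinos get their Dirac masses from bulk fermions, a young supernova remnant is surrounded by KK modes decaying to neutral pions. The resulting photon flux, eq.~(\ref{eq:flux}), contains no new coupling. For the core model~(\ref{eq:core}), the Fermi-LAT spectrum of Cas~A gives $R<0.2$~nm for one extra dimension. It gives $R^{-1}>0.64$~MeV and $R^{-1}>4.8$~MeV for generic tori with two and three dimensions. Within the minimal model, this excludes the radii that oscillation experiments, including coherent scattering, can probe.

The limits rest on a one-zone core and an estimated medium correction. They also require that the modes have no additional fast decays. They therefore do not apply in the presence of the sizable dipole or scalar couplings also studied in ref.~\cite{Khan}, or of rapid cascades within the bulk~\cite{Anch}.

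We have left out the gravitationally bound modes, the modes above 243~MeV and muon capture, all of which add to the signal. A natural next step is to insert simulated core profiles in eq.~(\ref{eq:flux}) and fit its spectrum and angular shape directly to the Fermi-LAT events.

\section{Appendix}

\subsection{Evaluation of the flux integral}\label{app:I}

The bracket in eq.~(\ref{eq:A}) is non-negative, and $\delta\le(W+p)/M$. With eq.~(\ref{eq:b}) and $|P|\le1$, it follows that
\begin{equation}\label{eq:Alow}
A\ge\frac{2E_0}{M}\,(a_0-|a_1|)\,e^{-\eta_iX_i},\qquad X_i=b_i(M)\,(W+p),
\end{equation}
where
\begin{equation}
a_0=\int_{-1}^1\frac{dc}{2}\,v\varphi,\qquad a_1=\int_{-1}^1\frac{dc}{2}\,c\,v\psi .
\end{equation}
These are elementary integrals of eq.~(\ref{eq:phipsi}). Let $J(\eta)$ denote eq.~(\ref{eq:I}) with $A$ replaced by the right side of eq.~(\ref{eq:Alow}) for tower~3. Then $I_3\ge J(\eta_3)$.

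For the $M$ integral we use the trapezoidal rule with nodes $135,162,\dots,243$~MeV. The first node contributes zero, and the weights are $h=27$~MeV, halved at the last node. For the $W$ integral we use the three-point Gauss-Laguerre rule in $(W-M)/\alpha T$. Its nodes are $W-M=10,\,55,\,151$~MeV, with weights $w=0.7111,\,0.2785,\,0.01039$. Each node contributes to $J(0)$ the amount
\begin{equation}
j=\frac{2E_0T}{\alpha^4}\,h\,w\,\frac{(1-y)^2}{M^2}\,e^{-M/\alpha T}\,
W^3\sqrt{W^2-\alpha^2M^2}\,(a_0-|a_1|).
\end{equation}
Table~\ref{tab:quad} lists all the terms, so that the sum can be checked by hand.

\begin{table}[h]\centering
\begin{tabular}{ccccccc}
\toprule
$M$ & $W$ & $a_0$ & $a_1$ & $X_3$ & $j$ & $je^{-X_3}$\\
\midrule
162 & 172 & 0.063 & 0.040 & 0.06 & 1.5 & 1.4\\
    & 217 & 0.632 & 0.057 & 0.10 & 46.9 & 42.5\\
    & 313 & 1.306 & 0.063 & 0.16 & 18.6 & 15.9\\
189 & 199 & 0.154 & 0.081 & 0.15 & 5.4 & 4.6\\
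    & 244 & 0.650 & 0.128 & 0.23 & 40.9 & 32.4\\
    & 340 & 1.368 & 0.127 & 0.36 & 15.6 & 10.8\\
216 & 226 & 0.264 & 0.111 & 0.25 & 7.1 & 5.5\\
    & 271 & 0.690 & 0.188 & 0.38 & 22.6 & 15.5\\
    & 367 & 1.424 & 0.194 & 0.58 & 7.9 & 4.5\\
243 & 253 & 0.391 & 0.128 & 0.36 & 3.1 & 2.2\\
    & 298 & 0.767 & 0.225 & 0.53 & 5.8 & 3.4\\
    & 394 & 1.476 & 0.266 & 0.79 & 1.7 & 0.8\\
\midrule
Sum & & & & & 177.1 & 139.5\\
\bottomrule
\end{tabular}
\caption{Terms of the quadrature. $M$ and $W$ are in MeV, and the last two columns are in units of $10^4~{\rm MeV}^5$.}
\label{tab:quad}
\end{table}

We obtain
\begin{equation}
I_*\equiv J(1)=1.39\times10^6~{\rm MeV}^5,\qquad \rho\equiv J(1)/J(0)=0.787 .
\end{equation}
Simpson's rule on the same nodes gives a value of $J(0)$ that is $6\%$ larger. We take this as the size of the quadrature error and keep the smaller value.

\subsection{Dependence on the neutrino mass}\label{app:mass}

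The function $J(\eta)$ is the Laplace transform of a positive measure, so $\ln J$ is convex. Hence
\begin{equation}\label{eq:logc}
J(\eta)\ge I_*\,\rho^{\,\eta-1}\qquad(\eta\ge1).
\end{equation}
The function $\eta^2\rho^{\eta-1}$ is log-concave. It equals $1$ at $\eta=1$ and exceeds $10$ at $\eta=12$. This establishes eq.~(\ref{eq:Ibound}) for $1\le\eta_3\le12$.

For larger $\eta_3$ we keep only the modes near threshold, $M\le150$~MeV, which have $y\ge0.81$ and $b_3\le\bar b=1.5\times10^{-4}~{\rm MeV}^{-1}$. Set $\ell=W+pc$ and keep only $\ell\ge\ell_1=2E_0/0.81=247$~MeV. In this region $z_0=y$, so $\varphi=1$ and $|\psi|<0.1$. Therefore, for $W+p\ge\ell_1$,
\begin{equation}
A\ge\frac{0.9}{2pM}\int_{\ell_1}^{W+p}d\ell\;\ell\,e^{-\eta_3\bar b\ell}.
\end{equation}
The condition $\ell\le W+p$ is equivalent to $W\ge(\ell+M^2/\ell)/2$, and it holds whenever $W\ge\ell/2+45.6$~MeV. We use $\sqrt{W^2-\alpha^2M^2}\ge p$ and exchange the order of integration:
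\begin{equation}
I_3\ge\frac{0.9}{\alpha^5}\int_{m_\pi}^{150\,\rm MeV}dM\,\frac{(1-y)^2}{M^2}
\int_{\ell_1}^\infty d\ell\,\frac{\ell}{2}\,e^{-\eta_3\bar b\ell}\,
Q\Big(\frac\ell2+45.6~{\rm MeV}\Big),
\end{equation}
where $Q(W)=\int_W^\infty dW'\,W'^3e^{-W'/\alpha T}$.

The mass integral equals $9.15\times10^{-6}~{\rm MeV}^{-1}$. At $\ell=\ell_1$ the argument of $Q$ is $169$~MeV, and $Q=1.58\times10^5~{\rm MeV}^4$. Since $\ell\ge\ell_1$ and $Q(W)e^{W/\alpha T}$ is increasing, we find
\begin{equation}
I_3\ge2.3\times10^4~{\rm MeV}^5\;\frac{e^{-0.037\eta_3}}{1+0.0072\,\eta_3}.
\end{equation}
After multiplication by $\eta_3^2$, the right side is log-concave. It exceeds $1.9\times10^6~{\rm MeV}^5$ at both $\eta_3=12$ and $\eta_3=100$, which completes eq.~(\ref{eq:Ibound}).

For the other towers, eq.~(\ref{eq:b}) gives $b_i\le s_ib_3$ with $s_1=2.2$ and $s_2=1.51$. By eq.~(\ref{eq:logc}),
\begin{equation}
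\eta_i^2I_i\ge I_*\,\eta_i^2\,\rho^{\,s_i\eta_i-1}.
\end{equation}
The smallest IH values, $\eta_1=0.964$ and $\eta_2=0.994$, give the factors $0.71$ and $0.87$. Both functions are log-concave and are larger at $\eta_i=9$. Equation~(\ref{eq:IH}) therefore holds for $m_i\le0.15$~eV, which includes $m_0\le0.1$~eV.

\subsection{Recoil and medium corrections}\label{app:S}

We estimate $S$ from the absorption process at the mean local energy, $E=\langle W\rangle/\alpha\simeq320$~MeV. Three effects enter.

For recoil we use the standard $V,A$ cross-section of a massless lepton on a nucleon of mass $m_N$, averaged over neutrinos and antineutrinos. Its ratio to the static limit is
\begin{equation}
(1-x)\,\frac{(1+g_A^2)(2-x+x^2/3)+(g_A^2-1)(1-x)}{1+3g_A^2}=0.48,
\qquad x=\frac{2E}{m_N+2E}.
\end{equation}

The typical squared momentum transfer is $xEm_N=0.12~{\rm GeV}^2$. A dipole form factor with a mass of 1~GeV then gives a factor $(1.12)^{-4}\simeq0.63$.

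For nucleons with occupation $f_N$, the Pauli factor at fixed momentum transfer is at least $1-\int f_N^2/\int f_N$, by the Cauchy-Schwarz inequality. This equals $0.65$ for free neutrons at $0.126~{\rm fm}^{-3}$ and $T=30$~MeV.

The product of the three factors is $S\simeq0.2$. This is an estimate and not a bound. It omits nuclear correlations, which can lower the rate. It also omits weak magnetism and the weakening of Pauli blocking at large momentum transfer, which raise it.

\end{document}
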